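# Zero products of Toeplitz operators on the Bargmann–Fock space of the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct nonzero real-valued Schwartz functions $f,g$ on $\mathbb C$ whose Toeplitz operators on the Bargmann–Fock space satisfy $T_fT_g=T_gT_f=0$. This settles the last open case of the zero-product problem for bounded symbols on $F^2(\mathbb C^n)$. The symbols decay faster than every Gaussian. Moreover, Toeplitz pairs with zero product are dense among all pairs of trace class operators with zero product, and the same holds for products of any prescribed finite rank.

## 1. Introduction

Let $F^2(\mathbb C^n)$ be the space of entire functions in $L^2(\pi^{-n}e^{-|u|^2}dV)$. The Toeplitz operator $T_f$ is multiplication by $f$ followed by orthogonal projection onto $F^2(\mathbb C^n)$.

Two basic questions about this quantization are when $T_f$ is bounded and how Toeplitz operators compose. Coburn, Hitrik, Sjöstrand and White [CHSW], and the sequels [CHS1, CHS2, X], study them for exponentials of quadratic polynomials. The Berger–Coburn boundedness conjecture, which motivated that work, holds for those symbols, but Looi [Lo] has disproved it in general. On the composition side, the following question remained.

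> **Zero-product problem.** If $f,g$ are bounded and $T_fT_g=0$, must $f$ or $g$ vanish almost everywhere?

On the Hardy space of the disc the answer is yes, by Brown and Halmos [BH]. Aleman and Vukotić [AV] extended this to any number of factors. On the Fock space, the best previous results are the following.

- Bauer and Le [BL] proved that the answer is yes if one symbol is radial. They found *three* nonzero bounded radial symbols with zero product, and posed the two-factor problem as their Question A.
- Qin [Q1] found counterexamples for $n\ge2$. They are complex-valued finite sums of Gaussians, and they rely on identities among noncommuting $2\times2$ matrices.
- For $n=1$, Qin's examples involve unbounded symbols, of growth $e^{c|u|^2}$ with $c>1/2$. He states that the case of two bounded symbols on $F^2(\mathbb C)$ remains open.
- For $n=1$ there are positive results for harmonic symbols of exponential type [LQH] and under a Fourier support hypothesis [Q2].

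We solve the remaining case, in a strong form.

**Theorem 1.** *There is an absolute constant $q>2$ with the following property. Let $A,B$ be trace class operators on $F^2(\mathbb C)$ such that $AB$ has finite rank, and let $\varepsilon>0$. Then there are real-analytic Schwartz functions $f,g$ on $\mathbb C$, both $O(e^{-c'|u|^q})$ for some $c'>0$, such that*
$$\operatorname{rank}T_fT_g=\operatorname{rank}AB,\qquad \|T_f-A\|_{\rm tr}+\|T_g-B\|_{\rm tr}<\varepsilon .$$
*If $A$ and $B$ are self-adjoint, then $f$ and $g$ can be taken real-valued.*

*The same holds, with continuous symbols, when the Gaussian weight is replaced by $e^{-|u|^\alpha}$ for any $0<\alpha<q$.*

**Corollary 2.** *For every $n\ge1$ there are nonzero real-valued Schwartz functions $f,g$ with $T_fT_g=T_gT_f=0$ on $F^2(\mathbb C^n)$. For every $\varrho\ge1$ there are real-valued Schwartz functions $f,g$ with $\operatorname{rank}T_fT_g=\varrho$.*

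*Proof.* For $n=1$, apply Theorem 1 with $\varepsilon<1$. For the first statement take two mutually orthogonal rank one projections, and for the second take $A=B$ to be an orthogonal projection of rank $\varrho$. For $n>1$, tensor with a rank one example in each further variable. The identity $T_gT_f=0$ follows by taking adjoints. ∎

The corollary transfers to all the spaces $H_{\Phi_0}(\mathbb C^n)$ of [CHSW], by a linear change of variables and multiplication by a holomorphic Gaussian. In contrast, a single Toeplitz operator on $F^2(\mathbb C)$ with nonzero bounded symbol never has finite rank [BR]. We do not compute $q$, and we do not settle the zero-product problem for compactly supported symbols or on the Bergman space of the disc.

**Idea of the proof.** We encode an operator by an entire kernel $K(z,w)$. The operator is Toeplitz, with a rapidly decreasing symbol, if $K$ has order $p<2$ and $K(z,-\bar z)$ decays like $e^{-c|z|^p}$.

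We build two such kernels alternately. Each step enlarges by a factor $\Lambda$ the disc on which one kernel is controlled. Up to small errors, it adds to the range only directions with Taylor degrees in a block $[N,LN)$. The two operators use alternate blocks, so the resulting order is $p=2\log L/\log\Lambda$.

We therefore need $\Lambda>L$. Radial cutoffs reach only $\Lambda\approx L$, in agreement with the theorem of Bauer and Le. We pass this threshold with cutoffs built from the universal covering of $\mathbb C\setminus\{\pm1,\pm i\}$, using the fact that its derivative at the origin is strictly greater than $2$.

## 2. Kernels

### Notation

For power series $h=\sum h_jz^j$ and $K=\sum K_{ij}z^iw^j$, put
$$\|h\|_r=\sum|h_j|r^j,\qquad \|K\|_r=\sum|K_{ij}|r^{i+j},\qquad \Pi_Nh=\sum_{j<N}h_jz^j,$$
and write
$$K[z]=K(z,-\bar z).$$

We call $K$ *Hermitian* if $K_{ij}=\overline{K_{ji}}$. Products of Hermitian kernels are Hermitian. The inequality $\deg K<D$ means that $K$ is a polynomial of degree less than $D$ in each variable.

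We write $\operatorname{ran}K$ for the span of the functions $K(\cdot,w)$. When it is finite-dimensional, it is also the span of the columns $\sum_iK_{ij}z^i$. For a space $E$ of functions, $E\otimes E$ is the span of the products $h(z)h'(w)$ with $h,h'\in E$.

We use Bernstein's growth inequality: if $\deg P\le n$, then
$$|P(t)|\le(2|t|+1)^n\max_{[-1,1]}|P|,\qquad t\in\mathbb C. \tag{1}$$

### Kernels and operators

An absolute constant $p\in(1,2)$ will be fixed in Section 6, and $q=p/(p-1)$. Let $0<\alpha<q$ and $d\mu=\pi^{-1}e^{-|u|^\alpha}dA$. The main case is $\alpha=2$.

The functions $e_j=u^j/\|u^j\|_{L^2(\mu)}$ form an orthonormal basis of the entire functions in $L^2(\mu)$. Put $\lambda_j=j!/\|u^j\|_{L^2(\mu)}$, so that $\lambda_j=\sqrt{j!}$ when $\alpha=2$. Since $\|u^j\|^2=\frac2\alpha\Gamma(\frac{2j+2}\alpha)$, we have
$$\lambda_j/\lambda_{j-1}=O(j^{1-1/\alpha})=o(j^{1/p}). \tag{2}$$

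For a symbol $f=O(e^{-c'|u|^q})$, define
$$K_f(z,w)=\int e^{z\bar u+wu}f(u)\,d\mu(u).$$
Then $\langle T_fe_j,e_i\rangle=\lambda_i\lambda_j(K_f)_{ij}$. For a polynomial $K$, we accordingly let $\operatorname{Op}(K)$ be the operator with matrix $(\lambda_i\lambda_jK_{ij})$. It is self-adjoint exactly when $K$ is Hermitian.

Give the polynomials the inner product $\langle h,h'\rangle_\lambda=\sum\lambda_j^2h_j\overline{h'_j}$, with norm $|h|_\lambda$. For finite-dimensional spaces $E,E'$ of polynomials, let $\operatorname{rk}(E,E')$ be the rank of this form on $E\times E'$. It is symmetric in $E,E'$, and it equals the dimension of the orthogonal projection of $E'$ onto $E$. We have
$$\operatorname{rank}\big(\operatorname{Op}(K)^*\operatorname{Op}(K')\big)=\operatorname{rk}(\operatorname{ran}K,\operatorname{ran}K'). \tag{3}$$

The next lemma is a standard argument of Gelfand and Shilov [GS].

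**Lemma 3.** *Let $K$ be entire on $\mathbb C^2$. Suppose that, for some $C',c'>0$,*
$$|K(z,w)|\le C'e^{C'(|z|+|w|)^p},\qquad |K[z]|\le C'e^{-c'|z|^p}.$$
*Then $K=K_f$ for a continuous function $f=O(e^{-c''|u|^q})$, with $c''>0$. If $\alpha=2$, then $f$ is real-analytic and Schwartz. If $K$ is Hermitian, then $f$ is real-valued.*

*Proof.* The constants may change from line to line. Put $\Phi(\xi)=K(\xi_1+i\xi_2,-\xi_1+i\xi_2)$. We claim that
$$|\Phi(x+iy)|\le C'e^{-c'|x|^p+C'|y|^p},\qquad x,y\in\mathbb R^2 .$$

For $|y|\ge\delta|x|$, with $\delta>0$ fixed, this follows from the growth bound. For $0<|y|<\delta|x|$, consider
$$t\mapsto\Phi\Big(x+t\,\frac{|x|}{2|y|}\,y\Big)$$
on the upper half of the unit disc. It is bounded by $C'e^{-c'|x|^p}$ on the diameter and by $C'e^{C'|x|^p}$ on the arc. The harmonic measure of the arc at $t=2i|y|/|x|$ is $O(\delta)$. For small $\delta$, the two-constants theorem gives the claim.

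The Fourier transform $\widehat\Phi(t)=\int_{\mathbb R^2} e^{-it\cdot x}\Phi(x)\,dx$ is entire. For real $t$, move the contour to $y=-\delta'|t|^{q-2}t$ with $\delta'$ small. This shows that $\widehat\Phi$ and all its derivatives are $O(e^{-c''|t|^q})$.

By Fourier inversion,
$$K[z]=\int e^{z\bar u-\bar zu}\nu(u)\,dA(u),\qquad \nu(u)=\pi^{-2}\widehat\Phi(-2\operatorname{Im}u,2\operatorname{Re}u).$$
Take $f=\pi e^{|u|^\alpha}\nu$. It has the stated decay and regularity because $\alpha<q$. The entire functions $K$ and $K_f$ agree on the totally real plane $w=-\bar z$, so they are equal. If $K$ is Hermitian, then $K_{\bar f}=K_f$, and Fourier uniqueness gives $f=\bar f$. ∎

## 3. A kernel whose powers have small rank

The comparison in the next lemma is classical. It also plays a role in the work of Calegari, Dimitrov and Tang [CDT].

**Lemma 4.** *There are $R>1$ and an odd function $\varphi$ with real Taylor coefficients, holomorphic near $\{|z|\le R\}$, such that $\varphi^4\ne1$ there and $\varphi'(0)>2$.*

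*Proof.* Let $\varphi_0$ be the universal covering map from the unit disc onto $\mathbb C\setminus\{\pm1,\pm i\}$, normalized by $\varphi_0(0)=0$ and $\varphi_0'(0)>0$. By uniqueness, it is odd and has real coefficients.

Consider the quotient of Jacobi theta constants with nome $z^4$,
$$\vartheta(z)=\frac{\theta_2}{\theta_3}=\frac{\sum_{n\in\mathbb Z}z^{(2n+1)^2}}{\sum_{n\in\mathbb Z}z^{(2n)^2}}=2z+\cdots .$$
By Jacobi's product formulas, $\theta_3$ and $\theta_4$ have no zeros in $|z|<1$, and $\theta_2$ vanishes only at $z=0$. The identity $\theta_3^4=\theta_2^4+\theta_4^4$ then shows that $\vartheta^4\neq1$.

Hence $\vartheta=\varphi_0\circ v$, where $v$ is a holomorphic self-map of the disc with $v(0)=0$. The map $v$ is not a rotation, because $\vartheta$ has one zero and $\varphi_0$ has infinitely many. Schwarz's lemma gives $\varphi_0'(0)>2$. Take $\varphi(z)=\varphi_0(tz)$ with $t<1$ close to $1$. ∎

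Fix $\varphi$ and $R$, and put
$$\mathcal R_n=\{(1-\varphi^4)^{-n}P(\varphi):\ \deg P\le4n\}.$$
These spaces increase with $n$, and $\mathcal R_n\mathcal R_{n'}\subset\mathcal R_{n+n'}$.

**Lemma 5.** *There are an integer $m\ge1$, a number $\gamma>4m$, and a Hermitian kernel $X\in\mathcal R_m\otimes\mathcal R_m$, divisible by $zw$, such that:*

1. *$0\le X[z]\le1$ for $|z|\le1$;*
2. *$X[z]>0$ if $|z|\le 1$ and $\varphi(z)\ne0$;*
3. *$X[z]=(\gamma^2+o(1))|z|^2$ as $z\to0$.*

*Proof.* Write $\zeta=\varphi(z)$ and $\omega=-\varphi(w)$. Define
$$a=\frac{(\zeta+\omega)^2}{(1+\zeta^2)(1+\omega^2)},\qquad b=\frac{-(\zeta-\omega)^2}{(1-\zeta^2)(1-\omega^2)},\qquad V=\frac{4\zeta\omega}{(1-\zeta^4)(1-\omega^4)}.$$
These kernels are symmetric in $z,w$ and have real coefficients, so they are Hermitian. They belong to $\mathcal R_1\otimes\mathcal R_1$, and so does
$$ab=\frac{-(\zeta^2-\omega^2)^2}{(1-\zeta^4)(1-\omega^4)}.$$
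Thus $Y=a+b-2ab$ and $W=(1-a)(1-b)$ also belong to $\mathcal R_1\otimes\mathcal R_1$.

Now restrict to $w=-\bar z$, $|z|\le1$. There $\omega=\bar\zeta$, and
$$a=\frac{4(\operatorname{Re}\zeta)^2}{(1-|\zeta|^2)^2+4(\operatorname{Re}\zeta)^2},\qquad b=\frac{4(\operatorname{Im}\zeta)^2}{(1-|\zeta|^2)^2+4(\operatorname{Im}\zeta)^2}.$$
Therefore $a,b,Y,W$ take values in $[0,1]$. If $\zeta\neq0$, then $W<1$ and $V>0$. As $\zeta\to0$, both $Y$ and $V$ equal $(4+o(1))|\zeta|^2$.

For an integer $s\ge1$, let $P_s$ be the polynomial of degree $s-1$ with
$$P_s(\sin^2t)=\frac{\sin^2st}{\sin^2t}.$$
Then $P_s(0)=s^2$, and $0\le P_s(y)\le\min(s^2,1/y)$ on $(0,1]$. Put $l=\lceil\sqrt s\rceil$, $m=s+l$, and
$$X_s=V\big(P_s(Y)W^l+1/s\big)\in\mathcal R_m\otimes\mathcal R_m .$$

We claim that $\limsup_{s\to\infty}\max_{|z|\le1}X_s[z]\le1$. Let $\eta>0$. For $|\zeta|$ small we have $V\le(1+\eta)Y$, and hence $VP_s(Y)W^l\le1+\eta$. On the rest of the disc, $W\le w_0<1$, so $VP_s(Y)W^l=O(s^2w_0^l)\to0$. Finally, $V/s\to0$ uniformly. This proves the claim.

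Fix $1<\sigma<\varphi'(0)/2$ and take $X=X_s/\sigma^2$ with $s$ large. Then properties 1–3 hold, with
$$\gamma\ge\frac{2s\varphi'(0)}{\sigma}>4(s+l)=4m .$$
The factor $V$ makes $X$ divisible by $zw$. ∎

Fix $X,m,\gamma$, and fix $\theta>1$ such that
$$\gamma/\theta^2>4m. \tag{4}$$

## 4. A sharp polynomial cutoff

The threshold $M^{-2}$ below is the classical one for incomplete polynomials, due to Lorentz and to Saff and Varga (see [SV]). We prove the monotone, quantitative form that we need.

**Lemma 6.** *There is $c\in(0,1/3)$, depending only on $\theta$, with the following property. For every sufficiently large integer $M$ and every integer $N\ge N_0(M)$, there is a real polynomial $\chi$ of degree at most $MN$ such that $\chi-1$ is divisible by $x^N$, $0\le\chi\le1$ on $[0,1]$, and*
$$\chi(x)\le e^{-3cN(1+Mx)}\qquad\text{for }\ \theta^2/M^2\le x\le1 .$$

*Proof.* Choose $\eta\in(0,1/8)$ with $\sqrt{1+4\eta}/(1-4\eta)\le\theta$, and put $3c=\eta^{3/2}/4$. Set
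$$s=\frac1{(1-4\eta)M},\qquad x_i=(1+i\eta)s^2\ \ (1\le i\le4),\qquad j=\Big\lceil\frac N{2s}\Big\rceil,\qquad \ell=\lfloor\eta MN\rfloor .$$
Then $x_4\le\theta^2/M^2$. Take $M$ so large that $\eta M\ge2$, $x_4\le1/2$ and $2x_3\le\sqrt\eta\,s$.

Let $P(x)=P_j^{(N,0)}(1-2x)$ be the Jacobi polynomial of degree $j$ orthogonal for $x^Ndx$ on $[0,1]$. By [Sz, (4.24.2)], the function $y(t)=(\sin t)^{N+1/2}(\cos t)^{1/2}P(\sin^2t)$ satisfies
$$y''+\Big((2j+N+1)^2+\frac{1/4-N^2}{\sin^2t}+\frac1{4\cos^2t}\Big)y=0 .$$
On the interval $x_1\le\sin^2t\le x_2$, which does not depend on $N$, the coefficient is at least $N^2(s^{-2}-x_1^{-1})$. This tends to infinity with $N$. By Sturm comparison, $P$ has a zero $x_*\in[x_1,x_2]$ for large $N$.

Let $\widetilde P$ be a real multiple of $P/(x-x_*)$ such that $x^N\widetilde P^2dx$ is a probability measure on $[0,1]$. Since $P$ is orthogonal to $\widetilde P$, this measure has mean $x_*$. By Markov's inequality, it gives $[0,x_3]$ mass at least $1-x_2/x_3\ge\eta/2$.

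Let $H(x)$ be the Chebyshev polynomial of degree $\ell$ evaluated at $(1+x_4-2x)/(1-x_4)$. On $[x_4,1]$ we have $|H|\le1$. On $[0,x_3]$ the argument is at least $1+2\eta s^2$, so there
$$H\ge\tfrac12(1+2\sqrt\eta\,s)^\ell\ge\tfrac12e^{\sqrt\eta\,s\ell},\qquad (1-x)^\ell\ge e^{-2x_3\ell}\ge e^{-\sqrt\eta\,s\ell}.$$

Define
$$\rho(x)=x^N\widetilde P(x)^2H(x)^2(1-x)^\ell,\qquad \chi(x)=\int_x^1\rho\ \Big/\int_0^1\rho .$$
We have $\ell\ge\eta MN/2$ and $s\ge1/M$. Hence, for large $N$,
$$\int_0^1\rho\ge\frac\eta8e^{\sqrt\eta\,s\ell}\ge e^{3cN}.$$
For $x\ge x_4$ we have $\int_x^1\rho\le(1-x)^\ell\le e^{-3cMNx}$. This proves the decay bound.

The polynomial $\chi$ decreases from $1$ to $0$ on $[0,1]$, and $\chi-1$ is divisible by $x^N$. Its degree is
$$N+2(j-1)+3\ell+1\le N+1+(1-\eta)MN\le MN.\qquad∎$$

## 5. The extension step

Keep $c$ from Lemma 6. For an integer $M$, put
$$L=4mM+2,\qquad \Lambda=\gamma M/\theta^2 .$$

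**Proposition 7.** *There is an integer $d$, independent of $M$, such that the following holds for every sufficiently large $M$, with some $C=C(M)\ge1$, and for all $N\ge N_1(M)$.*

*Let $\deg Q<N$ and $|Q|\le e^{cN}$ on the closed unit bidisc. Then there is a kernel $S$ with $\deg S<dMN$, Hermitian if $Q$ is, such that:*

**(a)** *$|S[z]|\le|Q[z]|+e^{-cN}$ for $|z|\le1/\Lambda$, and $|S[z]|\le e^{-cN}$ for $1/\Lambda\le|z|\le1$;*

**(b)** *$\|S\|_1\le C^N$ and $(\Pi_N\otimes\Pi_N)S=Q$;*

**(c)** *$\Pi_Nh\in\operatorname{ran}Q$ for every $h\in\operatorname{ran}S$;*

**(d)** *$\|h\|_1\le C^N\|\Pi_{(L-1)N}h\|_1$ for every $h\in\operatorname{ran}S$.*

*Proof.* The constants $C_0,\dots,C_3,\delta,x_0$ below do not depend on $M$, $N$ or $Q$.

*Step 1: interpolation.* Put $\beta(z)=\varphi(z)/(\varphi'(0)z)$. This function is even, has real coefficients, and satisfies $\beta(0)=1$. It vanishes at the nonzero zeros of $\varphi$. For $n\ge0$, set
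$$\beta_n=\beta^N(1-\varphi^4)^{-n},\qquad \mathcal E_n=\{\beta_nP(\varphi):\ \deg P<N+4n\}.$$

Let $\psi$ be the local inverse of $\varphi$ at $0$. Define
$$J_nh=\beta_n\cdot\big(\Pi_{N+4n}((h/\beta_n)\circ\psi)\big)\circ\varphi .$$
This is the unique element of $\mathcal E_n$ with the same first $N+4n$ Taylor coefficients as $h$.

Fix a small closed disc about $0$ on which $\psi$ is holomorphic, $|\psi|\le1$ and $|\beta\circ\psi|\ge1/2$. Cauchy's estimates on that disc give
$$|J_nh(z)|\le C_0^{N+n}|\beta(z)|^N\max_{|t|\le1}|h(t)|,\qquad |z|\le R. \tag{5}$$

Put $Q'=(J_0\otimes J_0)Q$. It is Hermitian if $Q$ is, because $J_0$ has a real matrix in the monomial basis. Applying (5) in each variable gives
$$|Q'(z,w)|\le C_1^N|\beta(z)\beta(w)|^N,\qquad |z|,|w|\le R. \tag{6}$$
In particular, $|Q'|+|Q|\le C_2^N$ on the unit bidisc.

We have $(\Pi_N\otimes\Pi_N)Q'=Q$, so $Q'-Q$ vanishes to total order at least $N$ at the origin. Schwarz's lemma gives $|Q'[z]-Q[z]|\le(C_2|z|)^N$ for $|z|\le1$. Using also Lemma 5, choose $\delta\in(0,1)$ such that
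$$|Q'[z]-Q[z]|\le e^{-N}\quad\text{and}\quad X[z]\ge\gamma^2|z|^2/\theta^2\qquad\text{for }|z|\le\delta. \tag{7}$$

*Step 2: cutting off.* Take $\chi$ from Lemma 6 and put
$$S'=Q'\,\chi(X).$$
Assume $M$ is so large that $1/\Lambda<\delta$. On the unit disc we have $0\le\chi(X[z])\le1$. We estimate $S'[z]$ in four regions.

- If $|z|\le1/\Lambda$, then $|S'[z]|\le|Q[z]|+e^{-N}$ by (7).
- If $1/\Lambda\le|z|\le\delta$, then $X[z]\ge\gamma^2/(\theta\Lambda)^2=\theta^2/M^2$. Hence $|S'[z]|\le2e^{cN}e^{-3cN}$.
- If $\delta\le|z|\le1$ and $C_1|\beta(z)|^2\le e^{-1}$, then $|S'[z]|\le e^{-N}$ by (6).
- On the compact set where $\delta\le|z|\le1$ and $C_1|\beta(z)|^2\ge e^{-1}$, the function $\varphi$ has no zeros. So $X[z]\ge x_0>0$ there. For large $M$ we get $|S'[z]|\le C_2^Ne^{-3cMNx_0}\le e^{-N}$.

*Step 3: truncation.* By (1) and (6), $|S'|\le C_3^{MN}$ on the bidisc of radius $R$. Thus $|S'_{ij}|\le C_3^{MN}R^{-i-j}$. Choose an integer $d\ge4m+1$ with $R^d\ge e^2C_3$, and put
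$$D=dMN,\qquad S=(\Pi_D\otimes\Pi_D)S' .$$
This kernel is Hermitian if $Q$ is. For large $N$ we have $\|S-S'\|_1\le e^{-N}$, so Step 2 gives (a). The coefficient bound gives $\|S\|_1\le C^N$.

The kernel $\chi(X)-1$ is divisible by $(zw)^N$. This gives the rest of (b). It also gives
$$\Pi_NS'(\cdot,w)=\Pi_NQ'(\cdot,w)\in\Pi_NJ_0(\operatorname{ran}Q)=\operatorname{ran}Q .$$
Since $\operatorname{ran}S\subset\Pi_D(\operatorname{ran}S')$, statement (c) follows.

Finally, let $n=mMN$. Then $\chi(X)\in\mathcal R_n\otimes\mathcal R_n$, so $\operatorname{ran}S'\subset\mathcal E_n$. Also $N+4n=(L-1)N\le D$. Every $h\in\operatorname{ran}S$ therefore satisfies
$$h=\Pi_DJ_n\Pi_{(L-1)N}h .$$
Now (5) and Cauchy's estimates on $|z|=R$ give (d), after enlarging $C$. ∎

## 6. Proof of Theorem 1

### The parameters

By (4), we can fix $M$ so large that Proposition 7 applies and
$$L<\Lambda<L^2,\qquad dM\le L^2,\qquad (5\Lambda)^{4dM/L^2}\le e^{c/2}. \tag{8}$$
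This also fixes $C$. Define the absolute constant
$$p=\frac{2\log L}{\log\Lambda}\in(1,2),$$
and put
$$N_k=L^k,\qquad Z_k=\Lambda^{k/2}=N_k^{1/p},\qquad D_k=dMN_k,\qquad r_k=(L-1)N_k .$$
By (2),
$$\epsilon_k:=\max_{1\le j\le D_k}\frac{\lambda_j}{\lambda_{j-1}Z_k}\longrightarrow0 . \tag{9}$$

### The initial data

Let $\varrho=\operatorname{rank}AB$. Rank is lower semicontinuous. It therefore suffices to approximate $(A,B)$ arbitrarily well by pairs $(T_f,T_g)$ with $\operatorname{rank}T_fT_g\le\varrho$.

We may assume that $A^*=\operatorname{Op}(K^0)$ and $B=\operatorname{Op}(K^1)$ for polynomial kernels $K^0,K^1$, with $\operatorname{rank}AB\le\varrho$. To see this, first truncate the singular value decompositions of $A$ and $B$, or their spectral decompositions in the self-adjoint case. This does not increase the rank of $AB$. Next take a finite-dimensional space containing the ranges of the truncated operators and their adjoints. By Gram–Schmidt, there is an isometry $\iota$ from this space into the polynomials, arbitrarily close to the inclusion. Replace $A,B$ by $\iota A\iota^*,\iota B\iota^*$.

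In the self-adjoint case, $K^0$ and $K^1$ are Hermitian.

### The induction

Let $k_0$ be a large even integer, and put $K_{k_0}=K^0$ and $K_{k_0+1}=K^1$. We construct polynomial kernels $K_k$, Hermitian in the self-adjoint case. With $E_k=\operatorname{ran}K_k$, they will satisfy:

**(I1)** $\deg K_k<D_k$, and $|K_k[z]|\le e^{cN_k/2}$ for $|z|\le Z_k$;

**(I2)** $\|h\|_{Z_k}\le3C^{N_k}\|\Pi_{r_k}h\|_{Z_k}$ for $h\in E_k$;

**(I3)** $\operatorname{rk}(E_{k-1},E_k)\le\varrho$ if $k>k_0$.

The two initial kernels satisfy these conditions when $k_0$ is large. Indeed, their degrees are fixed, and (I3) follows from (3). Let $k\ge k_0+2$, suppose the earlier kernels have been constructed, and write $N=N_k$ and $Z=Z_k$.

*Extension.* Put $Q(z,w)=K_{k-2}(Zz,Zw)$. Then $\deg Q<D_{k-2}\le N$. The polynomial $Q(\xi_1+i\xi_2,-\xi_1+i\xi_2)$ has degree at most $2D_{k-2}$ in each $\xi_i$. By (I1), it is bounded by $e^{cN/2}$ on the real square $|\xi_i|\le1/(2\Lambda)$.

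Points of the unit bidisc correspond to complex $\xi$ with $|\xi_i|\le1$. Applying (1) in each variable, and then (8), we get
$$|Q|\le e^{cN/2}(5\Lambda)^{4D_{k-2}}\le e^{cN}\quad\text{on the unit bidisc}.$$
Let $S$ be given by Proposition 7, and put $S_k(z,w)=S(z/Z,w/Z)$.

*The correction operator.* Let $P$ be the $\lambda$-orthogonal projection onto $E_{k-1}$, and put
$$U=P(I-\Pi_N).$$
We claim that, if $k_0$ is large enough,
$$\|Uh\|_Z\le\tau\|h\|_Z\quad\text{whenever }\deg h<D_k,\qquad\text{where }\tau=\tfrac13(eC)^{-N}. \tag{10}$$

Put $\omega_j=\lambda_jZ^{-j}$. By (9), $\omega_j/\omega_{j-1}\le\epsilon_k\le1$ for $1\le j\le D_k$. Hence
$$|Uh|_\lambda\le\sum_{j\ge N}\lambda_j|h_j|\le\omega_N\|h\|_Z .$$
Put $r=r_{k-1}=N-N/L$. For $v\in E_{k-1}$, conditions (I1) and (I2) give
$$\|v\|_Z\le\Lambda^{D_{k-1}}\|v\|_{Z_{k-1}}\le3\Lambda^{D_{k-1}}C^{N_{k-1}}\|\Pi_rv\|_Z\le3\Lambda^{D_{k-1}}C^{N_{k-1}}\frac r{\omega_r}|v|_\lambda .$$
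Take $v=Uh$ and use $\omega_N/\omega_r\le\epsilon_k^{N/L}$. We obtain
$$\|Uh\|_Z\le(C_4\,\epsilon_k^{1/L})^N\|h\|_Z,$$
where $C_4$ does not depend on $k$ or $k_0$. Now (9) proves (10).

*The new kernel.* In the general case, put
$$K_k=((I-U)\otimes I)S_k .$$
In the self-adjoint case, put instead
$$K_k=((I-U)\otimes(I-\overline U))S_k,$$
where $\overline U$ has the conjugate matrix in the monomial basis. The latter kernel is Hermitian, and $\overline U$ also satisfies (10).

In both cases, $\deg K_k<D_k$ and $E_k\subset(I-U)\operatorname{ran}S_k$. By (b) and (10),
$$\|K_k-S_k\|_Z\le3\tau C^N=e^{-N}. \tag{11}$$

*Verification of (I1).* By (a) and (11),
$$\begin{aligned}|K_k[z]|&\le|K_{k-2}[z]|+2e^{-cN_k}&&\text{for }|z|\le Z_{k-2},\\ |K_k[z]|&\le2e^{-cN_k}&&\text{for }Z_{k-2}\le|z|\le Z_k.\end{aligned} \tag{12}$$
This implies (I1) when $k_0$ is large.

*Verification of (I2).* Let $v=h-Uh$ with $h\in\operatorname{ran}S_k$. By (d) and (10),
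$$\|h\|_Z\le C^N\big(\|\Pi_{r_k}v\|_Z+\tau\|h\|_Z\big).$$
Since $\tau C^N\le1/2$, we get $\|h\|_Z\le2C^N\|\Pi_{r_k}v\|_Z$. Hence $\|v\|_Z\le(1+\tau)\|h\|_Z\le3C^N\|\Pi_{r_k}v\|_Z$.

*Verification of (I3).* We have $P(I-U)=P\Pi_N$. By (c), it follows that $PE_k\subset PE_{k-2}$. Therefore
$$\operatorname{rk}(E_{k-1},E_k)\le\operatorname{rk}(E_{k-1},E_{k-2})\le\varrho .$$
This completes the induction.

### Passing to the limit

Put $\kappa=1/(eC)$. By (b), the kernel $S_k-K_{k-2}$ consists of terms of $S_k$ of total degree at least $N_k$. Its $\|\cdot\|_{\kappa Z_k}$ norm is therefore at most $\kappa^{N_k}C^{N_k}=e^{-N_k}$. Together with (11), this gives
$$\|K_k-K_{k-2}\|_{\kappa Z_k}\le2e^{-N_k}. \tag{13}$$
So the even and odd subsequences of $(K_k)$ converge locally uniformly on $\mathbb C^2$, to entire kernels $G^0$ and $G^1$. Both are Hermitian in the self-adjoint case.

Let $k\ge k_0+2$ have the parity of $i\in\{0,1\}$. By (b), (11) and (13),
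$$\|G^i\|_{\kappa Z_k}\le C^{N_k}+1 .$$
Since $N_k=Z_k^p$ and $Z_{k+2}=\Lambda Z_k$, the kernel $G^i$ satisfies the growth condition of Lemma 3. For $Z_{k-2}\le|z|\le Z_k$, iterating (12) gives
$$|G^i[z]|\le2\sum_{j\ge k}e^{-cN_j}\le4e^{-cN_k}\le4e^{-c|z|^p}.$$
Thus the decay condition holds too. By Lemma 3, $G^i=K_{f_i}$, where $f_i$ has the decay and regularity stated in Theorem 1. In the self-adjoint case, $f_0$ and $f_1$ are real-valued.

Take $k_0$ so large that $\epsilon_k\le\kappa$ for all $k\ge k_0$. Then $\lambda_j\le\lambda_0(\kappa Z_k)^j$ for $j\le D_k$. The trace norm of a matrix is at most the sum of the moduli of its entries, so (13) gives
$$\|\operatorname{Op}(K_k)-\operatorname{Op}(K_{k-2})\|_{\rm tr}\le2\lambda_0^2e^{-N_k}.$$
The even and odd subsequences of $\operatorname{Op}(K_k)$ therefore converge in trace norm. Comparing matrix entries shows that their limits are $T_{f_0}$ and $T_{f_1}$. Moreover,
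$$\|T_{f_0}-A^*\|_{\rm tr}+\|T_{f_1}-B\|_{\rm tr}\le2\lambda_0^2\sum_{k\ge k_0+2}e^{-N_k},$$
and the right side tends to $0$ as $k_0\to\infty$.

By (3) and (I3), each operator $\operatorname{Op}(K_k)^*\operatorname{Op}(K_{k+1})$ has rank at most $\varrho$. Letting $k\to\infty$ through even values gives $\operatorname{rank}T_{f_0}^*T_{f_1}\le\varrho$. The symbols $f=\overline{f_0}$ and $g=f_1$ have all the required properties. ∎

## References

[AV] A. Aleman and D. Vukotić, *Zero products of Toeplitz operators*, Duke Math. J. 148 (2009), 373–403.

[BL] W. Bauer and T. Le, *Algebraic properties and the finite rank problem for Toeplitz operators on the Segal–Bargmann space*, J. Funct. Anal. 261 (2011), 2617–2640.

[BR] A. Borichev and G. Rozenblum, *The finite rank theorem for Toeplitz operators in the Fock space*, J. Geom. Anal. 25 (2015).

[BH] A. Brown and P. R. Halmos, *Algebraic properties of Toeplitz operators*, J. Reine Angew. Math. 213 (1964), 89–102.

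[CDT] F. Calegari, V. Dimitrov and Y. Tang, *The unbounded denominators conjecture*, J. Amer. Math. Soc. 38 (2025).

[CHS1] L. Coburn, M. Hitrik and J. Sjöstrand, *Characterizing boundedness of metaplectic Toeplitz operators*, arXiv:2303.01558.

[CHS2] L. Coburn, M. Hitrik and J. Sjöstrand, *Complex FIOs and composition of Toeplitz operators*, arXiv:2205.08649.

[CHSW] L. Coburn, M. Hitrik, J. Sjöstrand and F. White, *Weyl symbols and boundedness of Toeplitz operators*, arXiv:1907.06132.

[GS] I. M. Gelfand and G. E. Shilov, *Generalized Functions*, Vol. 2, Academic Press, 1968, Chapter IV.

[LQH] Y. Liu, J. Qin and S. Huang, *Finite zero products of Toeplitz operators with harmonic symbols*, arXiv:2610.30209.

[Lo] S. Looi, *Counterexamples to the Berger–Coburn conjecture*, arXiv:2601.20859.

[Q1] J. Qin, *Zero-product problem for Toeplitz operators on the Fock space*, arXiv:2609.20555.

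[Q2] J. Qin, *Twisted convolution with conic support and the parabolic algebra*, arXiv:2611.12631.

[SV] E. B. Saff and R. S. Varga, *Uniform approximation by incomplete polynomials*, Internat. J. Math. Math. Sci. 1 (1978), 407–420.

[Sz] G. Szegő, *Orthogonal Polynomials*, 4th ed., American Mathematical Society, 1975.

[X] H. Xiong, *Boundedness of metaplectic Toeplitz operators and Weyl symbols*, arXiv:2305.03948.
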